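\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Pay}{\mathrm{Pay}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\viol}{\operatorname{viol}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The Minimax Regret of Aggregating Calibrated Forecasts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision-maker acts for $T$ days on the reports of $n$ calibrated experts, each using at most $k$ forecast values, and never observes the outcomes. Guo, Li and Mu (2026) showed that the robust max-min payoff can be learned when forecast profiles are i.i.d. Their regret bound involves the number $k^n$ of profiles, a Hoffman constant of unspecified size, and a term linear in $T$ whenever calibration is inexact. We give an algorithm whose bound replaces $k^n$ by $k$ and has no linear term, and we show that the ill-conditioning measured by the Hoffman constant affects every algorithm. For two experts, the minimax regret is $\min\{T,k^{3/2}\sqrt T\}$ up to a factor $O(\sqrt{\log k})$. For three or more experts it is $\min\{T,n^{\Theta(nk)}\sqrt T\}$, and the exponent is $(\frac12+o(1))n(k-1)$ as $n\to\infty$. The exponential cost disappears under a slight relaxation: a parameter-free version of the algorithm comes within an additive constant of the benchmark that allows each expert an extra calibration error of $O(\sqrt{k\log(nT)/T})$.
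\end{abstract}

\section{Introduction}

Several calibrated forecasts of one event can together say more than any of them says alone. \citet{guo2026} measure this information by a robust max-min benchmark: the largest payoff that a rule based on the whole forecast profile secures against every assignment of posteriors that calibration permits. The benchmark depends only on how often each profile occurs, so one can hope to learn it without seeing a single outcome. This paper asks how long that takes.

A small example shows what has to be learned. Expert~1 announces a chance of rain of $1/4$ or $1$, and Expert~2 announces $0$ or $3/4$. Suppose that
\begin{equation}\label{eq:example}
\bP(\tfrac14,0)=\frac{1+4\theta}{3},\qquad \bP(\tfrac14,\tfrac34)=\frac13,\qquad \bP(1,\tfrac34)=\frac{1-4\theta}{3}.
\end{equation}
The first profile means no rain and the last means rain. Calibration then forces the chance of rain under the middle profile to be $1/2+\theta$. The right action on a third of the days thus depends on comparing the frequencies of two \emph{other} profiles. With more reports, inferences of this kind can be chained, and a small sampling error at one end of the chain can become a large error at the other.

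The main theorem of \citet{guo2026} bounds the regret of a plug-in algorithm by
\begin{equation}\label{eq:old}
O\bigl(nUH(\sqrt{mT}+\varepsilon T)\bigr).
\end{equation}
Here $U$ bounds the payoffs, $m\le k^n$ is the number of profiles, $\varepsilon$ is the calibration tolerance, and $H$ is a Hoffman constant of the calibration constraints. The algorithm solves a saddle-point problem over all $m$ profiles every day. The authors ask whether the rate can be improved, and whether i.i.d.\ sampling can be relaxed to allow adversarial noise. We know of no later improvement of \eqref{eq:old}.

Our first result is an algorithm with regret at most $4nUH\sqrt{kT}$ for every $\varepsilon$ (Theorem~\ref{thm:upper}). It keeps one number for each report of each expert and updates $n$ of them per day.

Our main result identifies the best achievable regret (Theorem~\ref{thm:minimax}), which changes abruptly between two and three experts. With two experts, about $k^3$ days are necessary and sufficient to bring the average regret below a small constant, up to a factor $\log k$. With three experts, exponentially many days in $k$ are necessary. With many experts the number is $n^{(1+o(1))n(k-1)}$. For binary forecasts this is $n^{(1+o(1))n}$, far more than the $2^n$ possible profiles. The lower bounds hold for all $\varepsilon\le 1/10$.

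We then show that the difficulty comes from the instability of the benchmark. If the benchmark allows each expert an additional calibration error of order $\sqrt{k\log(nT)/T}$, it can be attained with total loss at most $U$ (Theorem~\ref{thm:relaxed}). We also bound, from both sides, the cost of adversarial changes to the distribution of profiles (Proposition~\ref{prop:noise}).

\subsection{Related Work}

\paragraph{Forecast Aggregation}
The model, the benchmark and the notion of regret are those of \citet{guo2026}. Robust aggregation under an unknown information structure was studied earlier by \citet{arieli2018}. \citet{lin2023} show that learning the Bayesian aggregator from reports \emph{and outcomes} can require exponentially many samples in $n$, by a reduction from distribution learning. Our lower bounds have a different cause, and they are already exponential for $n=3$. \citet{tang2026} study what the linear equations of calibration identify when the prior and the experts' reporting rules are known.

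\paragraph{Duality and Online Learning}
The description of a max-min rule by Lagrange multipliers is not new. It appears in \citet{balsubramani2015} for ensembles of classifiers and in \citet{kiyani2025} for partially calibrated forecasts, and \citet{guo2026} use a dual linear program to compute their benchmark. Updating multipliers by subgradient steps is standard in online allocation \citep{li2020,balseiro2020}. We use the update rules of \citet{zinkevich2003} and \citet{orabona2016} as black boxes.

\paragraph{Ill-conditioned Matrices and Lower Bounds}
Two-way marginal constraints are totally unimodular, whereas three-way tables can encode arbitrary linear systems by means of doubling chains \citep{deloera2006}. Our many-expert construction uses such a chain, with links made of the anti-Hadamard matrices of \citet{alon1997}. Our two-expert construction uses the moment-matching method of \citet{lepski1999} and \citet{cai2011}. What we add is a way to realize these objects by calibrated experts, so that they yield lower bounds on regret.

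\paragraph{Notation} We write $x_+=\max\{x,0\}$ and set $\sgn 0=0$. The simplex over a finite set $S$ is $\Delta(S)$.

\section{Model}

The state is $\omega\in\{0,1\}$, the action set $\mathcal A$ has $d$ elements, and payoffs $u(a,\omega)$ lie in $[-U,U]$. For $y\in\Delta(\mathcal A)$ and $p\in[0,1]$, let $u(y,p)$ be the expected payoff of $y$ when state $1$ has probability $p$. The function $g(p)=\max_a u(a,p)$ is convex, piecewise linear and $2U$-Lipschitz.

\paragraph{Expert Forecasts}
Expert $i$ reports a value in a finite set $E^i\subset[0,1]$ with $|E^i|\le k$. Let $E=\prod_iE^i$, $m=|E|$ and $r=\sum_i|E^i|\le nk$. A \emph{cell} is a pair $(i,\zeta)$ with $\zeta\in E^i$. The incidence matrix $A\in\{0,1\}^{r\times m}$ has one row per cell, and its column $A_e$ marks the $n$ cells $(i,e^i)$.

Fix a tolerance $\varepsilon\in[0,1]$, which may depend on $T$. For $\bP\in\Delta(E)$ and $\rho:E\to[0,1]$, let $\bP_{i,\zeta}=\bP(e^i=\zeta)$ and
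\[
\res_{i,\zeta}(\rho)=\sum_{e:\,e^i=\zeta}\bP(e)\bigl(\rho(e)-\zeta\bigr),\qquad
\viol_i(\rho)=\sum_{\zeta\in E^i}\bigl(|\res_{i,\zeta}(\rho)|-\varepsilon\bP_{i,\zeta}\bigr)_+ .
\]
For $\eta\ge0$, let $\cC_\eta(\bP)$ consist of all $\rho$ with $\viol_i(\rho)\le\eta$ for every $i$. Then $\cC(\bP)=\cC_0(\bP)$ is the calibration set of \citet{guo2026}. Define
\[
V_\eta(\bP)=\max_{x:E\to\Delta(\mathcal A)}\ \min_{\rho\in\cC_\eta(\bP)}\bE_{\bP}\,u(x(e),\rho(e))
=\min_{\rho\in\cC_\eta(\bP)}\bE_\bP\, g(\rho(e)),
\]
where the second equality is the minimax theorem. Let $V=V_0$. The robust max-min benchmark is $T\,V(\bP)$.

\paragraph{Online Decisions and Regrets}
On day $t$ the decision-maker sees $e_t$ and plays $x_t(e_t)\in\Delta(\mathcal A)$, where the rule $x_t$ depends on $e_1,\dots,e_{t-1}$. States and payoffs are never shown. Except in Proposition~\ref{prop:noise}, we keep the sampling assumption of \citet{guo2026}.

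\begin{assumption}\label{as:iid}
The profiles $e_1,\dots,e_T$ are i.i.d.\ with an unknown law $\bP$, and $\cC(\bP)\neq\emptyset$.
\end{assumption}

\begin{definition}[Robust and Minimax Regret]
The guaranteed payoff and the robust regret of an algorithm are
\[
\Pay=\min_{\rho\in\cC(\bP)}\bE\sum_{t=1}^Tu\bigl(x_t(e_t),\rho(e_t)\bigr),\qquad \Reg=T\,V(\bP)-\Pay .
\]
The minimax regret is $R_T(n,k,\varepsilon)=\sup_{u,E}\inf_{\mathrm{algorithm}}\sup_{\bP}\Reg$. The outer supremum is over problems with $U=1$ and $n$ experts having at most $k$ reports each. The algorithm knows $u,E,\varepsilon,T$, and $\bP$ ranges over laws with $\cC(\bP)\ne\emptyset$.
\end{definition}

\section{The Offline Benchmark and Its Dual}\label{sec:offline}

A \emph{multiplier} $\lambda=(\lambda_1,\dots,\lambda_n)\in\R^r$ assigns a number $\lambda_i(\zeta)$ to each cell. It gives each profile the score $s_\lambda(e)=\sum_i\lambda_i(e^i)$. For $s\in\R$, put
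\[
\psi(s)=\min_{p\in[0,1]}\{g(p)-sp\}=\max_{y\in\Delta(\mathcal A)}\min_{p\in[0,1]}\{u(y,p)-sp\},
\]
and fix a maximizer $y(s)$. Finding it amounts to solving a $d\times2$ zero-sum game. Define
\[
x^\lambda(e)=y(s_\lambda(e)),\qquad
\phi(\lambda;e)=\psi(s_\lambda(e))+\sum_i\bigl(\lambda_i(e^i)\,e^i-\varepsilon|\lambda_i(e^i)|\bigr),\qquad
\Phi(\lambda)=\bE_\bP\,\phi(\lambda;e).
\]
The concave function $\phi(\cdot\,;e)$ can be evaluated without knowing the state or $\bP$.

\begin{lemma}[Dual Representation]\label{lem:dual}
Suppose that $\cC(\bP)\neq\emptyset$.
\begin{enumerate}
\item[(a)] For all $\lambda\in\R^r$ and $\rho\in\cC(\bP)$, we have $\bE_\bP\,u(x^\lambda(e),\rho(e))\ge\Phi(\lambda)$.
\item[(b)] For all $\eta\ge0$, we have $V_\eta(\bP)=\max_{\lambda}\{\Phi(\lambda)-\eta\sum_i\|\lambda_i\|_\infty\}$.
\end{enumerate}
\end{lemma}

The speed of learning will depend on how large an optimal multiplier has to be. Let $H$ be the Hoffman constant (Fact~\ref{f:hoffman}) of the matrix obtained by stacking $A,-A,I,-I$. This is the constant in \eqref{eq:old}. Let $\kappa(n,k)$ be the largest absolute entry of $G^{-1}$ over all invertible square submatrices $G$ of the incidence matrix of $n$ experts with $k$ reports each.

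\begin{proposition}\label{prop:size}
If $\cC(\bP)\neq\emptyset$, then $\Phi$ has a maximizer $\lambda^*$ with
\[
\|\lambda^*\|_\infty\le\Lambda:=2U\min\{H,\ r\kappa(n,k)\}.
\]
Moreover, $\kappa(2,k)=1$, and $\kappa(n,k)\le n^{n(k-1)/2}$ for every $n$.
\end{proposition}

Both results are proved in Appendix~\ref{ap:offline}.

\section{Online Forecast-only Feedback Model}\label{sec:online}

\subsection{Dual Robust Aggregation}

Algorithm~\ref{alg} maximizes $\Phi$ online and plays the rule of its current multiplier. It comes with two update rules: a gradient rule tuned to $\Lambda$ and $T$, and a betting rule that needs neither. With either rule, a day costs $O(n)$ arithmetic operations and one $d\times2$ game.

\begin{algorithm}[ht]
\caption{Dual Robust Aggregation}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Initialization:} $\lambda_1=0\in\R^r$
\FOR{$t=1,\dots,T$}
\STATE Observe $e_t$, compute $s_t=s_{\lambda_t}(e_t)$, and play $y(s_t)$
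\STATE Choose $p_t\in\arg\min_{p\in[0,1]}\{g(p)-s_tp\}$
\STATE Let $\nabla_t\in\R^r$ vanish except for $\nabla_{t,i}(e_t^i)=e_t^i-p_t-\varepsilon\sgn\lambda_{t,i}(e_t^i)$, $i=1,\dots,n$
\STATE \emph{Gradient rule:} $\lambda_{t+1}$ is $\lambda_t+\alpha\nabla_t$ clipped to $[-\Lambda,\Lambda]^r$, with $\alpha=\frac{\Lambda}{2}\sqrt{r/(nT)}$
\STATE \emph{Betting rule:} $\lambda_{t+1,i}=\frac1{4(t+1)}\bigl(\frac Un+\sum_{t'\le t}\langle\nabla_{t',i},\lambda_{t',i}\rangle\bigr)\sum_{t'\le t}\nabla_{t',i}$ for each $i$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
For every $\varepsilon\in[0,1]$, Algorithm~\ref{alg} with the gradient rule satisfies
\[
\Reg\le2\Lambda\sqrt{nrT}\le 4nU\min\{H,\ nk\,\kappa(n,k)\}\sqrt{kT}.
\]
\end{theorem}

\begin{remark}
Compared with \eqref{eq:old}, the factor $\sqrt m$ has become $\sqrt k$ and the term $\varepsilon T$ is gone. In particular, the average regret tends to zero for every fixed tolerance, which \eqref{eq:old} gives only for $\varepsilon=0$.
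\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The multiplier $\lambda_t$ is determined by $e_1,\dots,e_{t-1}$. By Lemma~\ref{lem:dual}(a),
\[
\Pay\ge\sum_t\bE\,\Phi(\lambda_t)=\bE\sum_t\phi(\lambda_t;e_t).
\]
Since $-p_t$ is a supergradient of $\psi$ at $s_t$, the vector $\nabla_t$ is a supergradient of $\phi(\cdot\,;e_t)$ at $\lambda_t$. Hence, under either rule and for every fixed $\lambda$,
\begin{equation}\label{eq:reduction}
\Pay\ge T\,\Phi(\lambda)-\bE\sum_t\langle\nabla_t,\lambda-\lambda_t\rangle .
\end{equation}
Take $\lambda=\lambda^*$ from Proposition~\ref{prop:size}, so that $\Phi(\lambda^*)=V(\bP)$ and $\|\lambda^*\|_2^2\le r\Lambda^2$. Each $\nabla_{t,i}$ has norm at most $2$, so $\|\nabla_t\|_2^2\le4n$. By Fact~\ref{f:ogd}, the sum in \eqref{eq:reduction} is at most $r\Lambda^2/(2\alpha)+2\alpha nT=2\Lambda\sqrt{nrT}$.
\end{proof}

\subsection{The Minimax Regret}

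We now state the main result. Its lower bounds are proved in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:minimax}
There are an absolute constant $c>0$ and a sequence $\delta_n\to0$ such that the following hold for all $T\ge1$, $k\ge2$ and $0\le\varepsilon\le1/10$. Write $R_T=R_T(n,k,\varepsilon)$.
\begin{enumerate}
\item[(a)] If $n=2$, then
\[
c\min\bigl\{T,\ k^{3/2}\sqrt{T/\ln k}\bigr\}\le R_T\le16\min\bigl\{T,\ k^{3/2}\sqrt T\bigr\}.
\]
\item[(b)] If $n\ge3$, then $R_T\ge c\min\{T,\ n^{cnk}\sqrt T\}$ and
\[
\tfrac1{30}\min\bigl\{T,\ n^{(\frac12-\delta_n)n(k-1)}\sqrt T\bigr\}\le R_T\le2\min\bigl\{T,\ n^{(\frac12+\delta_n)n(k-1)}\sqrt T\bigr\}.
\]
\item[(c)] If $n\ge3$ and $k\ge3$, then
\[
\tfrac1{30}\min\bigl\{T,\ \kappa(n,k-2)\sqrt T\bigr\}\le R_T\le4n^2k^{3/2}\kappa(n,k)\sqrt T .
\]
\end{enumerate}
Algorithm~\ref{alg} with the gradient rule attains all the upper bounds.
\end{theorem}

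\begin{remark}
Part (c) shows that for each fixed $n\ge3$, the exponential growth rate in $k$ of the coefficient of $\sqrt T$ is exactly that of $\kappa(n,k)$. So a condition number such as $H$ in \eqref{eq:old} cannot be removed by a better algorithm.
\end{remark}

\begin{remark}
If states are observed, the contextual algorithm of \citet{guo2026} has regret $O(U\sqrt{mT\log d})$ against the best rule in hindsight. For three experts this is polynomial in $k$. Part (b) therefore separates the two feedback models exponentially.
\end{remark}

\subsection{Constant Regret against a Relaxed Benchmark}

The betting rule adapts to the multiplier of the actual instance. It also competes with a slightly more cautious benchmark at no exponential cost. In the next theorem the learner is still evaluated over $\cC(\bP)$, and only the benchmark is relaxed.

\begin{theorem}\label{thm:relaxed}
Algorithm~\ref{alg} with the betting rule satisfies, for every $T$ and every $\lambda\in\R^r$,
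\begin{equation}\label{eq:oracle}
\Pay\ge T\,\Phi(\lambda)-U-2\sum_i\|\lambda_i\|_2\sqrt{T\ln\bigl(1+96n^2T^2\|\lambda_i\|_2^2/U^2\bigr)} .
\end{equation}
Consequently,
\[
\Pay\ge T\,V_{\eta_T}(\bP)-U,\qquad\text{where}\quad\eta_T=2\sqrt{\frac{k\ln(1+96n^2T^3)}{T}} .
\]
\end{theorem}

\begin{proof}
For each $i$, the betting rule is the algorithm of Fact~\ref{f:kt} with rewards $\nabla_{t,i}/2$ and endowment $U/(2n)$. Summing its guarantee over $i$ and using \eqref{eq:reduction} gives \eqref{eq:oracle}.

Now let $\lambda$ attain the maximum in Lemma~\ref{lem:dual}(b) for $\eta=\eta_T$. Since $\Phi(\lambda)\le V(\bP)\le U$ and $V_{\eta_T}(\bP)\ge-U$, we have $\sum_i\|\lambda_i\|_\infty\le2U/\eta_T$. Thus $\|\lambda_i\|_2\le\sqrt k\,\|\lambda_i\|_\infty\le U\sqrt T$. The last term of \eqref{eq:oracle} is therefore at most $T\eta_T\sum_i\|\lambda_i\|_\infty$, and the claim follows.
\end{proof}

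\begin{remark}
The size of $\eta_T$ is optimal up to logarithmic factors. For $n=2$ and $U=1$, Lemma~\ref{lem:dual}(b) and Proposition~\ref{prop:size} give $V_\eta\ge V-8k\eta$. Let $\varepsilon\le1/10$, $T\ge2k^3$ and $\eta\le\frac c{16}\sqrt{k/(T\ln k)}$. By Theorem~\ref{thm:minimax}(a), every algorithm then falls short of $TV_\eta$ by order $k^{3/2}\sqrt{T/\ln k}$ on some instance.
\end{remark}

\subsection{Relaxing Assumption~\ref{as:iid}}

Suppose that an adaptive adversary chooses the conditional law $\bP_t$ of $e_t$, subject to $\bE\sum_t\|\bP_t-\bP\|_1\le\Gamma$. The benchmark and the calibration set are still those of $\bP$.

\begin{proposition}\label{prop:noise}
In this model, the gradient rule satisfies $\Reg\le2\Lambda\sqrt{nrT}+(3U+4n\Lambda)\Gamma$. For $n\ge3$, $k\ge2$ and $\varepsilon\le1/10$, the minimax regret is of order $\min\{T,\ n^{\Theta(nk)}(\sqrt T+\Gamma)\}$.
\end{proposition}
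\begin{proof}
See Appendix~\ref{ap:noise}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Throughout this section there are two actions, and $u(a,\omega)$ is $1$ if $a=\omega$ and $-1$ otherwise. Thus $g(p)=|2p-1|$. We call $\rho\in\cC(\bP)$ \emph{least favorable} if $\bE_\bP|2\rho-1|=V(\bP)$.

\paragraph{Proof sketch of Theorem~\ref{thm:minimax}.} There are four steps. The lemmas are proved in Appendix~\ref{ap:lower}.

\smallskip\noindent\textbf{(i) Reduction to exact calibration.} Shifting two experts in opposite directions uses up the whole tolerance, so it is enough to construct instances with $\varepsilon=0$.

\begin{lemma}\label{lem:shift}
Let $\varepsilon\le1/10$. Suppose that the experts are divided into two nonempty classes, where all reports in the first class are at least $1/10$ and all reports in the second are at most $9/10$. Subtract $\varepsilon$ from the former and add $\varepsilon$ to the latter. If the exact calibration set of $\bP$ before the shift is nonempty, then it equals the $\varepsilon$-calibration set after the shift.
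\end{lemma}

\smallskip\noindent\textbf{(ii) Reduction to testing.} We look for two families of laws that are hard to tell apart but call for opposite actions on a constant fraction of the days.

\begin{lemma}\label{lem:test}
Let $S\subseteq E$, $\sigma:S\to\{\pm1\}$ and $\Delta>0$. Let $\pi_+,\pi_-$ be priors on laws $\bP$ that all coincide on $S$ and give it mass $\mu$. Call $\bP$ \emph{good} for $\pi_\pm$ if it has a least favorable $\rho$ with $\pm\sigma(e)(2\rho(e)-1)\ge\Delta$ on $S$. Let $b_\pm$ be the $\pi_\pm$-probability that $\bP$ is not good. Let $\tau$ be the total variation distance between the two resulting laws of $(e_1,\dots,e_T)$. Then the worst-case regret of every algorithm is at least $\mu\Delta T(1-\tau-b_+-b_-)$.
\end{lemma}

\smallskip\noindent\textbf{(iii) Three or more experts.} We turn an ill-conditioned $0/1$ matrix into a calibrated instance. In it, a change of order $1/Z$ in the frequencies of four profiles moves the posteriors of many others by a constant.

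\begin{definition}[Amplifier]
An \emph{$(n,k)$-amplifier} consists of an invertible square $0/1$ matrix $G$, a nonzero $0/1$ vector $f$ indexed by the rows of $G$, and a division of the rows into $n$ possibly empty groups, such that:
\begin{enumerate}
\item groups $1$ and $2$ have at most $k-2$ rows each, and the others at most $k-1$;
\item each column of $G$, and also $f$, has at most one $1$ in each group;
\item $f$ vanishes on groups $1$ and $2$.
\end{enumerate}
Its \emph{gain} is $Z=\|G^{-1}f\|_1$.
\end{definition}

\begin{lemma}\label{lem:amp}
If an $(n,k)$-amplifier of gain $Z$ exists, then $R_T(n,k,\varepsilon)\ge\frac1{30}\min\{T,Z\sqrt T\}$ for all $T$ and all $\varepsilon\le1/10$.
\end{lemma}

Let $\chi(N)$ be the largest absolute entry of the inverse of an invertible $N\times N$ matrix with entries in $\{0,1\}$.

\begin{lemma}\label{lem:gain}
Let $k\ge2$. There is a $(3,k)$-amplifier with $Z\ge\max\{1,2^{k-3}\}$. For $n\ge4$, there is an $(n,k)$-amplifier with $Z\ge\max\{n-2,\chi(n-2)\}^{k-1}$.
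\end{lemma}

\smallskip\noindent\textbf{(iv) Two experts.} Total unimodularity now rules out exponential gain. Instead, we send a flow along a path of about $k$ profiles, each of mass about $1/k$, which magnifies the flow $k$ times. The flow is the sum of the \emph{absolute values} of about $k$ small imbalances. Such a sum cannot be estimated more accurately than about $\sqrt{k/(T\ln k)}$.

\begin{lemma}\label{lem:two}
There is an absolute $c>0$ such that $R_T(2,k,\varepsilon)\ge c\min\{T,k^{3/2}\sqrt{T/\ln k}\}$ for all $k\ge2$, $T\ge1$ and $\varepsilon\le1/10$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Regret never exceeds $2T$, and Theorem~\ref{thm:upper} gives $R_T\le4n^2k^{3/2}\kappa(n,k)\sqrt T$. Combined with Proposition~\ref{prop:size}, this proves all the upper bounds. For (b), use $2n^2k^{3/2}\le(6n^2)^{k-1}$ and take $\delta_n\ge\ln(6n^2)/(n\ln n)$.

The lower bound in (a) is Lemma~\ref{lem:two}. For (b), apply Lemmas~\ref{lem:amp} and~\ref{lem:gain}. The number $\max\{n-2,\chi(n-2)\}$ is at least $2$ for $n\ge4$, and it equals $n^{(1/2+o(1))n}$ by Fact~\ref{f:av}. Hence it is at least $n^{(1/2-\delta_n)n}$ for a suitable $\delta_n\to0$. It is also at least $n^{2cn}$ for all $n\ge4$ and a small $c>0$. Since $k-1\ge k/2$, both lower bounds follow for $n\ge4$. For $n=3$, use $Z\ge\max\{1,2^k/8\}$ and take $\delta_3\ge1/2$.

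For (c), let $G$ attain $\kappa(n,k-2)$, and group its rows by expert. Choose a unit vector $f$ with $\|G^{-1}f\|_\infty=\kappa(n,k-2)$. Renumber the experts so that the $1$ of $f$ lies in group $3$. This is an $(n,k)$-amplifier, and Lemma~\ref{lem:amp} applies.
\end{proof}

\section{Conclusion and Future Work}

The robust max-min benchmark can be learned at rate $\sqrt T$ under any calibration tolerance, using one multiplier per report. The best coefficient of $\sqrt T$ is polynomial in $k$ for two experts and exponential in $nk\log n$ for three or more. A vanishing relaxation of the benchmark removes this cost.

Two gaps remain. For two experts, our bounds differ by a factor $\sqrt{\log k}$, and we do not know whether either is tight. For fixed $n\ge3$, we have not determined the constant in the exponent, although Theorem~\ref{thm:minimax}(c) reduces it to the combinatorial problem of finding the growth rate of $\kappa(n,k)$. It would also be interesting to treat tolerances above $1/10$ in the lower bounds, and to allow more than two states.

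\appendix

\section{Known Results Used in the Proofs}

\begin{fact}[\citealp{hoffman1952}]\label{f:hoffman}
For every matrix $M$ there is a constant $H$ with the following property. Whenever $\{q:Mq\le b\}$ is nonempty, every $q$ lies within $\ell_1$-distance $H\|(Mq-b)_+\|_1$ of it.
\end{fact}

\begin{fact}[\citealp{zinkevich2003}]\label{f:ogd}
Let $\lambda_1=0$, and let $\lambda_{t+1}$ be the Euclidean projection of $\lambda_t+\alpha\nabla_t$ onto a closed convex set containing $0$. For every $\lambda$ in that set,
\[
\sum_t\langle\nabla_t,\lambda-\lambda_t\rangle\le\frac{\|\lambda\|_2^2}{2\alpha}+\frac\alpha2\sum_t\|\nabla_t\|_2^2.
\]
\end{fact}

\begin{fact}[\citealp{orabona2016}, Corollary 5]\label{f:kt}
Let $\|g_t\|_2\le1$ and $\epsilon_0>0$, and put $w_t=\frac1t\bigl(\epsilon_0+\sum_{t'<t}\langle g_{t'},w_{t'}\rangle\bigr)\sum_{t'<t}g_{t'}$. For all $T$ and $w$,
\[
\sum_{t\le T}\langle g_t,w-w_t\rangle\le\epsilon_0+\|w\|_2\sqrt{T\ln\bigl(1+24T^2\|w\|_2^2/\epsilon_0^2\bigr)}.
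\]
\end{fact}

\begin{fact}[\citealp{alon1997}]\label{f:av}
$\chi(N)=N^{(1/2+o(1))N}$ as $N\to\infty$.
\end{fact}

\begin{fact}[\citealp{cai2011}, Lemma 1, with Bernstein's asymptotics]\label{f:moments}
For every even $K>0$ there are probability measures $\nu_+,\nu_-$ on $[-1,1]$ whose moments agree up to order $K$, such that $\gamma_K=\int|t|\,d\nu_+-\int|t|\,d\nu_-$ satisfies $K\gamma_K\to2\beta_*$, where $\beta_*=0.2801\ldots$. In particular, $\gamma_K\ge1/(2K)$ for large $K$.
\end{fact}

We also use the following consequence of Pinsker's inequality and $\mathrm{KL}\le\chi^2$. If $\chi^2(\bP_+\|\bP_0)$ and $\chi^2(\bP_-\|\bP_0)$ are at most $x$, then
\begin{equation}\label{eq:pinsker}
\mathrm{TV}\bigl(\bP_+^{\otimes T},\bP_-^{\otimes T}\bigr)\le\sqrt{2Tx}.
\end{equation}

\section{Missing Proofs}

\subsection{Proofs of Section~\ref{sec:offline}}\label{ap:offline}

Below, $j$ ranges over cells.

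\begin{proof}[Proof of Lemma~\ref{lem:dual}]
(a) By the choice of $y(s)$, we have $u(y(s),p)\ge\psi(s)+sp$ for all $p\in[0,1]$. Therefore
\[
\bE_\bP\,u(x^\lambda(e),\rho(e))\ge\Phi(\lambda)+\sum_j\bigl(\lambda_j\res_j(\rho)+\varepsilon\bP_j|\lambda_j|\bigr).
\]
Each summand is nonnegative when $\rho\in\cC(\bP)$.

(b) For $\rho\in[0,1]^E$, let
\[
\mathcal L(\rho,\lambda)=\bE_\bP\,g(\rho(e))-\sum_j\bigl(\lambda_j\res_j(\rho)+\varepsilon\bP_j|\lambda_j|\bigr).
\]
This function is continuous, convex in $\rho$ and concave in $\lambda$. Optimizing one coordinate at a time gives, for all $\gamma_1,\dots,\gamma_n\ge0$,
\begin{equation}\label{eq:lagrange}
\min_\rho\mathcal L(\rho,\lambda)=\Phi(\lambda),\qquad
\max_{\lambda:\ \|\lambda_i\|_\infty\le\gamma_i\ \forall i}\mathcal L(\rho,\lambda)=\bE_\bP\,g(\rho(e))+\sum_i\gamma_i\viol_i(\rho).
\end{equation}
So $\sup_\lambda\{\mathcal L(\rho,\lambda)-\eta\sum_i\|\lambda_i\|_\infty\}$ equals $\bE_\bP\,g(\rho(e))$ on $\cC_\eta(\bP)$ and $+\infty$ elsewhere. Since $[0,1]^E$ is compact, the minimax theorem gives (b) with a supremum in place of the maximum. A concave piecewise linear function that is bounded above attains its supremum.
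\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
\emph{The bound by $H$.} Apply Fact~\ref{f:hoffman} in the variables $q(e)=\bP(e)\rho(e)$. For each $\rho\in[0,1]^E$, it yields $\bar\rho\in\cC(\bP)$ with $\bE_\bP|\rho-\bar\rho|\le H\sum_i\viol_i(\rho)$. As $g$ is $2U$-Lipschitz,
\[
V(\bP)\le\min_\rho\Bigl\{\bE_\bP\,g(\rho(e))+2UH\sum_i\viol_i(\rho)\Bigr\}=\max_{\|\lambda\|_\infty\le2UH}\Phi(\lambda).
\]
The equality follows from \eqref{eq:lagrange} and the minimax theorem. Since $\max\Phi=V(\bP)$, this box contains a maximizer of $\Phi$.

\emph{The bound by $\kappa$.} The function $\psi$ has finitely many breakpoints. They all lie in $[-2U,2U]$, because $g$ is $2U$-Lipschitz. Consider the hyperplanes $\{\lambda_j=0\}$, together with the hyperplanes $\{A_e^\top\lambda=b\}$ for all profiles $e$ and breakpoints $b$. They cut $\R^r$ into closed polyhedra on which $\Phi$ is affine. Each polyhedron lies in an orthant and so contains no line. Hence $\Phi$ attains its maximum at a vertex $\lambda^*$ of one of them.

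Let $J$ be the support of $\lambda^*$, which we may assume is nonempty. The active hyperplanes of the second kind have rank $|J|$ on the coordinates in $J$. Thus $G^\top\lambda^*_J=b$ for an invertible $|J|\times|J|$ submatrix $G$ of $A$ and a vector $b$ with $\|b\|_\infty\le2U$. It follows that $\|\lambda^*\|_\infty\le2Ur\kappa(n,k)$.

\emph{The size of $\kappa$.} For $n=2$, $A$ is the incidence matrix of a bipartite graph. It is totally unimodular, so $\kappa(2,k)=1$. In general, the rows of each expert sum to the all-ones vector, so $\operatorname{rank}A\le n(k-1)+1$. An entry of $G^{-1}$ is therefore a minor of order at most $n(k-1)$ divided by a nonzero integer. Each column has at most $n$ ones, so Hadamard's inequality bounds this minor by $n^{n(k-1)/2}$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:lower}}\label{ap:lower}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
The shifted reports are distinct and lie in $[0,1]$. An exactly calibrated $\rho$ is clearly $\varepsilon$-calibrated after the shift. Since such a $\rho$ exists, all experts have the same mean original report, say $\bar p$.

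Conversely, let $\rho$ be $\varepsilon$-calibrated after the shift, and compute residuals with respect to the original reports. Then $\res_{i,\zeta}(\rho)\le0$ for experts in the first class, and $\res_{i,\zeta}(\rho)\ge0$ for experts in the second. For every expert, the residuals sum to the same number $\bE_\bP\rho-\bar p$. This number must be zero, and then so is every residual.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $\xi_t(e)\in[-1,1]$ be the probability of action $1$ minus that of action $0$, given $e_1,\dots,e_{t-1}$ and $e_t=e$. Put
\[
Y=\frac1{\mu T}\sum_t\sum_{e\in S}\bP(e)\sigma(e)\xi_t(e)\in[-1,1].
\]
All the laws coincide on $S$, so $Y$ is one fixed function of the observations. If $\bP$ is good for $\pi_\pm$, evaluating the algorithm at its least favorable $\rho$ gives
\[
\Reg\ge\sum_t\bE\bigl[\,|2\rho(e_t)-1|-\xi_t(e_t)(2\rho(e_t)-1)\bigr]\ge\mu\Delta T\;\bE_\bP[1\mp Y].
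\]
In the second step we dropped the nonnegative terms with $e_t\notin S$. Since $0\le1\mp Y\le2$, the worst-case regret is at least $\mu\Delta T(\bE_{\pi_\pm}[1\mp Y]-2b_\pm)$ for each sign. Average the two bounds and use $\bE_{\pi_+}Y-\bE_{\pi_-}Y\le2\tau$.
\end{proof}

In the constructions below, experts first announce abstract \emph{symbols}. We give each profile a weight and specify how much of it belongs to state $1$. We then replace each symbol by the fraction of the weight in its cell that belongs to state $1$. This produces an exactly calibrated instance. We must check that these fractions do not depend on the unknown parameter, and that different symbols of one expert receive different values.

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
\emph{Symbols.} The \emph{ordinary} symbols of expert $i$ are the rows of group $i$ and one default symbol. A $0/1$ vector with at most one $1$ per group is then a profile, in which the experts without a $1$ announce their default. Let $o$ be the all-default profile. Give expert~1 an extra symbol $\top$ and expert~2 an extra symbol $\bot$. Every expert now has at most $k$ symbols. Write $e^\top$ for $e$ with its first coordinate replaced by $\top$, and $e^\bot$ for $e$ with its second coordinate replaced by $\bot$.

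Let $z=G^{-1}f$, and note that $Z=\|z\|_1\ge1$. Let $S$ be the set of columns $e$ of $G$ with $z_e\ne0$. Put $z_o=-\sum_{e\in S}z_e$, and call $S_0=S\cup\{o\}$ the \emph{core}. The vector $A_e-A_o$ depends linearly on the $0/1$ vector $e$. Also $f$ and $o$ agree in their first two coordinates. Hence
\begin{equation}\label{eq:identity}
\sum_{e\in S_0}z_eA_e=A_f-A_o=A_{f^\top}-A_{o^\top}=A_{f^\bot}-A_{o^\bot}.
\end{equation}
The vectors $A_e$, $e\in S_0$, are linearly independent. Indeed, restricting a dependence to the rows of $G$ shows that the coefficients on $S$ vanish, and then so does the coefficient of $A_o$.

\emph{Weights.} Set $w_e=|z_e|/Z$ for $e\in S$ and $w_o=1$. Fix $\alpha_e,\beta_e\in(0,1)$ for $e\in S_0$, to be chosen below. For $|\theta|\le1/2$, use the following weights, adding them when profiles coincide.
\[
\begin{array}{l|c|c}
\text{profile}&\text{weight}&\text{weight in state 1}\\\hline
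e\in S_0&w_e&w_e/2+\theta z_e/Z\\
e^\top,\ e\in S_0&\alpha_ew_e&\text{all}\\
e^\bot,\ e\in S_0&\beta_ew_e&\text{none}\\
f^\top&1-\theta/Z&\text{all}\\
o^\top&1+\theta/Z&\text{all}\\
f^\bot&1+\theta/Z&\text{none}\\
o^\bot&1-\theta/Z&\text{none}
\end{array}
\]
The first row is valid because $|z_e|/Z\le w_e$ on $S_0$. The total weight $M$ lies in $[6,10]$ and does not depend on $\theta$. Dividing by $M$ gives a law $\bP_\theta$ with posteriors $\rho_\theta$. By \eqref{eq:identity}, the weight of each state in each cell is independent of $\theta$.

\emph{Reports.} The symbol $\top$ becomes the report $1$, and $\bot$ becomes $0$. Discard unused symbols. By \eqref{eq:identity}, each remaining ordinary cell has core weight $W>0$. At $\theta=0$ this weight is split equally between the states, and rows two and three add at most $W$ to each state.

An ordinary cell of expert~1 receives only state-0 weight from outside the core. The last four rows contribute only to the default cell, where they add $2\le2W$. So the ordinary reports of expert~1 lie in $[1/8,1/2]$. Symmetrically, those of expert~2 lie in $[1/2,7/8]$. For any other expert, the last four rows add equally to both states, so the reports lie in $[1/4,3/4]$. Thus Lemma~\ref{lem:shift} applies, with expert~2 alone in the second class.

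The value of an ordinary cell is a nonconstant rational function of those $\alpha_e,\beta_e$ for which $e$ lies in the cell. Two cells of the same expert involve disjoint sets of variables. A generic choice of $\alpha,\beta$ therefore makes each expert's reports distinct.

\emph{Testing.} Any exactly calibrated $\rho$ equals $1$ on the profiles of positive mass containing $\top$, and $0$ on those containing $\bot$. Linear independence then determines it on $S_0$. Hence $\rho_\theta$ is the only calibrated mapping on the support of $\bP_\theta$, and it is least favorable. The set $S$ has mass $1/M\ge1/10$, and $2\rho_\theta(e)-1=2\theta\sgn z_e$ on $S$.

The laws $\bP_{\pm\theta}$ differ from $\bP_0$ on four distinct profiles, each of weight at least $1$ under $\bP_0$. So $\chi^2(\bP_{\pm\theta}\|\bP_0)\le4\theta^2/(MZ^2)\le\theta^2/Z^2$. Take $\theta=\min\{1/2,\ Z/(3\sqrt T)\}$. By \eqref{eq:pinsker}, $\tau\le\sqrt2/3<1/2$. Lemma~\ref{lem:test}, with point masses at $\bP_{\pm\theta}$ and $\Delta=2\theta$, gives regret at least $\theta T/10\ge\frac1{30}\min\{T,Z\sqrt T\}$.
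\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Let $B$ be an invertible $N\times N$ $0/1$ matrix with columns $B_1,\dots,B_N$, and let $v,w,w'\in\{0,1\}^N$. Take $N$ \emph{working} groups, each with one row at each level $1,\dots,K$. For $x\in\R^N$, let $\iota_j(x)$ place $x$ on the rows of level $j$. Group~1 is not a working group. It has $K-1$ rows, with unit vectors $\mathbf 1_1,\dots,\mathbf 1_{K-1}$, and we put $\mathbf 1_K=0$. Let $f=\iota_1(w')$, and let $G$ have the columns
\[
\iota_j(B_\ell)+v_\ell\mathbf 1_j\quad(j\le K,\ \ell\le N),\qquad\qquad \mathbf 1_j+\iota_{j+1}(w)\quad(j<K).
\]
This matrix is square, and each column has at most one $1$ per group. Denote the coefficients of the two kinds of columns by $z_j\in\R^N$ and $t_j\in\R$. The system $Gz=f$ reads
\[
Bz_1=w',\qquad v^\top z_j+t_j=0,\qquad Bz_{j+1}+t_jw=0\qquad(j<K).
\]
It is block triangular with invertible diagonal blocks, so $G$ is invertible. Moreover, $z_{j+1}=(v^\top z_j)B^{-1}w$. Hence
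\[
Z\ge|v^\top z_K|=|v^\top B^{-1}w'|\cdot|v^\top B^{-1}w|^{K-1}.
\]

For $n\ge4$, let groups $3,\dots,n$ be the working groups, leave group~2 empty, and take $K=k-1$ and $w'=w$. The choice $B=I$, $v=w=(1,\dots,1)$ gives $Z\ge(n-2)^{k-1}$. A matrix attaining $\chi(n-2)$, with suitable unit vectors $v,w$, gives $Z\ge\chi(n-2)^{k-1}$.

For $n=3$ and $k\ge3$, let groups $2$ and $3$ be the working groups. Take $K=k-2$, $B=I$, $v=w=(1,1)$ and $w'=(0,1)$, which gives $Z\ge2^{k-3}$. For $n=3$ and $k=2$, take $G=f=(1)$ with the single row in group~3.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
\emph{Bounded $k$.} Use example \eqref{eq:example} with parameters $\pm\theta$, where $\theta=1/(10\sqrt T)$. Lemma~\ref{lem:shift} applies to it. We have $\chi^2(\bP_{\pm\theta}\|\bP_0)=32\theta^2/3$, so $\tau\le1/2$ by \eqref{eq:pinsker}. Lemma~\ref{lem:test}, with $\mu=1/3$ and $\Delta=2\theta$, gives $R_T\ge\sqrt T/30$ for all $k\ge2$. We may therefore assume that $k$ exceeds a large absolute constant.

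\emph{Priors.} Let $L=\lfloor k/3\rfloor$, and let $K$ be the least even integer with $2^K\ge4L$. Take $\nu_\pm$ and $\gamma=\gamma_K\ge1/(2K)$ from Fact~\ref{f:moments}, and set
\[
h=\min\Bigl\{\frac16\sqrt{\frac{KL}T},\ \frac1{5L\gamma}\Bigr\}\le\frac{2K}{5L}\le\frac1{100}.
\]
Under $\pi_\pm$, the variables $\theta_1/h,\dots,\theta_L/h$ are i.i.d.\ with law $\nu_\pm$. Let $F=\sum_j|\theta_j|$. Let $\bar F\in[0,Lh]$ be the average of the means of $F$ under the two priors, and put $X=F-\bar F$. Under $\pi_\pm$, the variable $X$ has mean $\pm Lh\gamma/2$ and variance at most $Lh^2$. By Chebyshev's inequality, the event
\begin{equation}\label{eq:good}
Lh\gamma/4\le\pm X\le3Lh\gamma/4
\end{equation}
fails with probability at most $16/(L\gamma^2)\le1/8$. On this event, $0<|X|\le0.15$.

\emph{Weights.} Expert~1 has symbols $a_j,q_j,q_j'$ for $1\le j\le L$, and expert~2 has symbols $b_0,\dots,b_L$. Call $q_j$ and $q'_j$ \emph{sensors}, and put $\theta_{q_j}=\theta_j$ and $\theta_{q'_j}=-\theta_j$. Then $\sum_q\theta_q=0$ and $\sum_q(\theta_q)_+=F$. Choose distinct numbers $\zeta_q\in(0.4,0.5)$ and distinct numbers $\beta_j\in(0.7,0.8)$, and use the following weights.
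\[
\begin{array}{l|c|c}
\text{profile}&\text{weight}&\text{weight in state 1}\\\hline
(a_1,b_0)&L&L/4-X\\
(a_j,b_{j-1}),\ 2\le j\le L&1&1/2-X\\
(a_j,b_j),\ 1\le j\le L&1&\beta_j+X\\
(q,b_0),\ q\text{ a sensor}&1-\zeta_q+\theta_q&(\theta_q)_+\\
(q,b_L),\ q\text{ a sensor}&\zeta_q-\theta_q&\zeta_q-(\theta_q)_+
\end{array}
\]
The weights are positive and sum to $5L-1$, so they define a law $\bP_\theta$ for every draw. On the event \eqref{eq:good}, the last column defines posteriors $\rho$ with values in $[0,1]$.

\emph{Reports.} Summing over cells gives values that do not depend on $\theta$. The sensor $q$ gets $\zeta_q$. The symbols $a_j$ with $j\ge2$, and $b_j$ with $1\le j<L$, get $\frac14+\frac12\beta_j\in(0.6,0.65)$. The remaining symbols get
\begin{gather*}
a_1\mapsto\frac{L/4+\beta_1}{L+1}\in(0.25,0.3),\qquad
b_0\mapsto\frac{L/4+\bar F}{L+\sum_q(1-\zeta_q)}\in(0.11,0.13),\\
b_L\mapsto\frac{\beta_L+\sum_q\zeta_q-\bar F}{1+\sum_q\zeta_q}\in(0.9,1).
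\end{gather*}
Each expert's reports are distinct. Lemma~\ref{lem:shift} applies, with expert~2 in the first class and expert~1 in the second.

\emph{The mapping $\rho$ is least favorable on the event \eqref{eq:good}.} We construct a score $s(e)=\lambda_1(e^1)+\lambda_2(e^2)$ such that
\begin{equation}\label{eq:subgradient}
|p-\tfrac12|\ge|\rho(e)-\tfrac12|+s(e)(p-\rho(e))\qquad\text{for all }p\in[0,1]\text{ and all }e\text{ in the support.}
\end{equation}
This suffices. Any exactly calibrated $\rho'$ has $\bE_{\bP_\theta}[s(\rho'-\rho)]=0$, so averaging \eqref{eq:subgradient} at $p=\rho'(e)$ gives $\bE|\rho'-\frac12|\ge\bE|\rho-\frac12|$. Inequality \eqref{eq:subgradient} holds if $s(e)=\sgn(\rho(e)-\frac12)$. It also holds if $\rho(e)=1$ and $s(e)\ge1$, or if $\rho(e)=0$ and $s(e)\le-1$.

The first three rows of the table form the path $b_0,a_1,b_1,\dots,a_L,b_L$. We can therefore choose $\lambda$ on its vertices so that $s=\sgn(\rho-\frac12)$ on its edges. Then $s(a_j,b_j)=1$ for all $j$, and $s(a_1,b_0)=-1$. It follows that
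\[
D:=\lambda_2(b_L)-\lambda_2(b_0)=\sum_{j=1}^L\bigl(s(a_j,b_j)-s(a_j,b_{j-1})\bigr)\ge2 .
\]
Now consider a sensor $q$.
\begin{itemize}
\item If $\theta_q\ge0$, then $\rho(q,b_0)<\frac12$ and $\rho(q,b_L)=1$. Choose $\lambda_1(q)$ so that $s(q,b_0)=-1$. Then $s(q,b_L)=D-1\ge1$.
\item If $\theta_q<0$, then $\rho(q,b_L)>\frac12$ and $\rho(q,b_0)=0$. Choose $\lambda_1(q)$ so that $s(q,b_L)=1$. Then $s(q,b_0)=1-D\le-1$.
\end{itemize}
This proves \eqref{eq:subgradient}.

\emph{The priors are hard to distinguish.} Fix $j$ and all coordinates of $\theta$ other than $\theta_j$. Let $\mathbf Q$ be the law obtained by setting $\theta_j=0$. Then $\bP_\theta(e)=\mathbf Q(e)(1+\theta_j\varphi(e))$, where $\varphi$ is supported on the four profiles of $q_j$ and $q'_j$. These have weight at least $0.4$ under $\mathbf Q$, so
\[
\bE_{\mathbf Q}\varphi=0,\qquad \bE_{\mathbf Q}\varphi^2\le\frac{10}{5L-1}\le\frac3L .
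\]
The likelihood ratio of $T$ observations is
\[
\prod_t\bigl(1+\theta_j\varphi(e_t)\bigr)=\sum_{I\subseteq\{1,\dots,T\}}\theta_j^{|I|}\prod_{t\in I}\varphi(e_t),
\]
and the products on the right are orthogonal in $L^2(\mathbf Q^{\otimes T})$. Average over $\theta_j$ under each prior and subtract. The terms with $|I|\le K$ cancel, so the squared norm of the difference is at most
\[
4\sum_{\ell>K}\binom T\ell\Bigl(\frac{3h^2}L\Bigr)^{\ell}\le4\sum_{\ell>K}\frac{(K/12)^\ell}{\ell!}\le4\sum_{\ell>K}4^{-\ell}=\frac43\,4^{-K}.
\]
Here we used $3Th^2/L\le K/12$ and $\ell!\ge(\ell/3)^\ell$. Changing the prior of one coordinate thus changes the law of the observations by at most $2^{-K}$ in total variation. By convexity, this remains true after averaging over the other coordinates. Changing the coordinates one at a time gives $\tau\le L2^{-K}\le1/4$.

\emph{Conclusion.} Apply Lemma~\ref{lem:test} to $S=\{(a_j,b_{j-1}):2\le j\le L\}$, with $\sigma\equiv-1$ and $\Delta=Lh\gamma/2$. We have $\mu=(L-1)/(5L-1)\ge1/6$ and $b_\pm\le1/8$. Therefore
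\[
R_T\ge\frac{Lh\gamma T}{24}\ge\frac1{24}\min\Bigl\{\frac T5,\ \frac{L^{3/2}\sqrt T}{12\sqrt K}\Bigr\}.
\]
Since $L=\lfloor k/3\rfloor$ and $K=O(\ln k)$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:noise}}\label{ap:noise}

\begin{proof}
\emph{Upper bound.} If $\|\lambda\|_\infty\le\Lambda$, then $|\phi(\lambda;e)|\le U+2n\Lambda$. Fix $\rho\in\cC(\bP)$. The function $u(x^{\lambda_t}(e),\rho(e))-\phi(\lambda_t;e)$ is bounded in absolute value by $2U+2n\Lambda$, and its $\bP$-mean is nonnegative by Lemma~\ref{lem:dual}(a). Hence
\[
\Pay\ge\bE\sum_t\phi(\lambda_t;e_t)-(2U+2n\Lambda)\Gamma,\qquad
\bE\sum_t\phi(\lambda^*;e_t)\ge T\,V(\bP)-(U+2n\Lambda)\Gamma .
\]
Fact~\ref{f:ogd} holds for every sequence, so $\sum_t\phi(\lambda^*;e_t)-\sum_t\phi(\lambda_t;e_t)\le2\Lambda\sqrt{nrT}$ as in Theorem~\ref{thm:upper}. Adding the three inequalities gives the stated bound. For $U=1$, Proposition~\ref{prop:size} gives $\Lambda\le n^{O(nk)}$.

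\emph{Lower bound.} Use the instance of Lemma~\ref{lem:amp} with $\theta=\min\{1/2,\ Z\Gamma/T\}$. Since $\|\bP_{\pm\theta}-\bP_0\|_1\le\theta/Z$, the adversary may draw every profile from $\bP_0$, whichever of $\bP_{\pm\theta}$ is the reference law. These laws differ from $\bP_0$ only on profiles where $|2\rho_{\pm\theta}-1|=1$. Hence $V(\bP_{\pm\theta})=\bE_{\bP_0}|2\rho_{\pm\theta}-1|$, and the proof of Lemma~\ref{lem:test} applies with $\tau=0$. It gives regret at least $\theta T/5\ge\frac1{10}\min\{T,Z\Gamma\}$.

The adversary may also do nothing, so the bound of Lemma~\ref{lem:amp} holds as well. Finally, Lemma~\ref{lem:gain} provides $Z\ge\frac18n^{cnk}$, as in the proof of Theorem~\ref{thm:minimax}.
\end{proof}

\end{document}
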